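\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\emp}{\emptyset}
\newcommand{\ben}{\mathbb N}
\newcommand{\bez}{\mathbb Z}
\newcommand{\pf}{{\mathcal P}_f}
\newcommand{\ov}{\operatorname{ov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Every F\o lner number is $1$ or $1-1/n$, and other results about
F\o lner conditions in semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it F\o lner number\/} $\varphi(S)$ measures how far a semigroup $S$ is from
satisfying the Strong F\o lner Condition (SFC). In 1987 Yang computed it for finite
and for cancellative semigroups and showed that it never lies strictly between $0$
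and $1/6$. We compute it for every semigroup. If some right ideal of $S$ satisfies
SFC and the largest number of pairwise disjoint right ideals of $S$ is $n<\infty$,
then $\varphi(S)=1-1/n$. In all other cases $\varphi(S)=1$. It follows that the two
sufficient conditions for left amenability introduced by Namioka in 1964 are both
equivalent to SFC, and that $1-\varphi$ is multiplicative on direct products.
We also construct a finitely generated left reversible monoid of subexponential
growth which is not left amenable. Thus the cancellation hypothesis in a theorem
of Gray and Kambites cannot be omitted.
\end{abstract}

\section{Four F\o lner conditions in semigroups}

We first fix some notation. We write $\ben$ for the positive integers, $\omega$ for
$\ben\cup\{0\}$, and $\pf(X)$ for the collection of nonempty finite subsets of $X$.
A {\it list\/} in a semigroup $(S,\cdot)$ is a nonempty finite sequence of elements
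of $S$, with repetitions allowed. For $s\in S$ and $A\subseteq S$ we put
$s^{-1}A=\{x\in S:sx\in A\}$.

The three subsections below deal with right ideals, with the F\o lner number, and
with the conditions of Namioka. The problem that we solve is stated at the end of
the third.

\subsection{Right ideals}

A {\it right ideal\/} of $S$ is a nonempty set $R\subseteq S$ with $RS\subseteq R$.

\begin{definition} For a semigroup $(S,\cdot)$, let $r(S)\in\ben\cup\{\infty\}$ be
the supremum of those $n\in\ben$ for which $S$ has $n$ pairwise disjoint right
ideals. The semigroup is {\it left reversible\/} if $r(S)=1$, that is, if
$aS\cap bS\neq\emp$ for all $a,b\in S$.
\end{definition}

The semigroup $S$ is {\it left amenable\/} if there is a finitely additive
probability measure $\mu$, defined on all subsets of $S$, such that
$\mu(s^{-1}A)=\mu(A)$ for all $s$ and $A$. Such a measure gives every right ideal
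measure $1$, so left amenable semigroups are left reversible. (See
\cite[Section 1]{GHS} for this and for the equivalent definition by means.)
The next lemma is standard.

\begin{lemma}\label{lemthick} Let $(S,\cdot)$ be a left reversible semigroup.
\begin{itemize}
\item[(1)] Any finitely many right ideals of $S$ intersect in a right ideal.
\item[(2)] If $R$ is a right ideal and $F\in\pf(S)$, then $Fx\subseteq R$ for some
$x\in S$.
\end{itemize}
\end{lemma}

\begin{proof} Statement (1) follows by induction. For $a\in F$ we have
$aS\cap R\neq\emp$, so $a^{-1}R$ is nonempty and is a right ideal. By (1) we may
take $x\in\bigcap_{a\in F}a^{-1}R$.
\end{proof}

\subsection{The F\o lner number}

\begin{definition} Let $(S,\cdot)$ be a semigroup. For a list
$\sigma=\langle s_i\rangle_{i=1}^m$ in $S$ and $K\in\pf(S)$, put
$$\ov(\sigma,K)=\frac1m\sum_{i=1}^m\frac{|K\cap s_iK|}{|K|}\,,$$
and let $\kappa(S)=\inf_\sigma\sup_K\ov(\sigma,K)$. The {\it F\o lner number\/} of
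$S$ is $\varphi(S)=1-\kappa(S)$.
\end{definition}

Thus $\varphi(S)$ is the infimum of the numbers $k$ such that every list
$\langle s_i\rangle_{i=1}^m$ admits a set $K\in\pf(S)$ with
$\frac1m\sum_{i=1}^m|K\setminus s_iK|\leq k|K|$. Our terminology follows Yang
\cite{Y}. In the proofs it is more convenient to work with $\kappa$.

\begin{definition} Let $(S,\cdot)$ be a semigroup.
\begin{itemize}
\item[(a)] $S$ satisfies the {\it Strong F\o lner Condition\/} (SFC) if for all
$H\in\pf(S)$ and $\epsilon>0$ there is $K\in\pf(S)$ with
$|K\setminus sK|<\epsilon|K|$ for every $s\in H$.
\item[(b)] $S$ satisfies the {\it Weak F\o lner Condition\/} (WFC) if
$\varphi(S)<1$.
\end{itemize}
\end{definition}

Note that SFC holds if and only if $\kappa(S)=1$. For the sufficiency, let $\sigma$
enumerate $H$ and take $K$ with $\ov(\sigma,K)>1-\epsilon/|H|$.

F\o lner \cite{F} proved that for groups each of these conditions is equivalent to
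amenability. For semigroups, SFC implies left amenability \cite{AW}, and Klawe
\cite{K} showed that the converse is false. An account of these matters is given in
\cite[Section 4.22]{P}. We shall use the following familiar bound, in which
$1/\infty=0$.

\begin{lemma}\label{lemupper} For every semigroup $(S,\cdot)$,
$\kappa(S)\leq 1/r(S)$.
\end{lemma}

\begin{proof} Let $\sigma=\langle s_i\rangle_{i=1}^n$ consist of one element from
each of $n$ pairwise disjoint right ideals. For any $K\in\pf(S)$ the sets $s_iK$ are
pairwise disjoint, so $\ov(\sigma,K)\leq 1/n$.
\end{proof}

\subsection{Namioka's conditions}

A left zero semigroup with two elements satisfies WFC and is not left amenable.
Namioka \cite{N} found two strengthenings of WFC which do imply left amenability.

\begin{definition} Let $(S,\cdot)$ be a semigroup.
\begin{itemize}
\item[(a)] $S$ satisfies the {\it Strong Namioka--F\o lner Condition\/} (SNFC) if
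$\varphi(S)<\frac12$.
\item[(b)] $S$ satisfies the {\it Weak Namioka--F\o lner Condition\/} (WNFC) if
there is $k>0$ such that, for any two lists $\langle s_i\rangle_{i=1}^m$ and
$\langle t_i\rangle_{i=1}^m$ in $S$, some $K\in\pf(S)$ satisfies
$\frac1m\sum_{i=1}^m|s_iK\cap t_iK|\geq k|K|$.
\end{itemize}
\end{definition}

The implications in the next lemma are known \cite{N,Y}.

\begin{lemma}\label{lemchain} SFC implies SNFC, and SNFC implies WNFC. A semigroup
satisfying WNFC is left reversible and satisfies WFC.
\end{lemma}

\begin{proof} The first implication is trivial. For the second, pick $c$ with
$\frac12<c<\kappa(S)$. Given two lists of the same length, let $\sigma$ be their
concatenation and pick $K$ with $\ov(\sigma,K)>c$. Since
$|sK\cap tK|\geq|K\cap sK|+|K\cap tK|-|K|$, WNFC holds with $k=2c-1$.

Now assume that WNFC holds with constant $k$. The case $m=1$ shows that $S$ is left
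reversible. Given $\sigma=\langle s_i\rangle_{i=1}^m$, fix $a\in S$ and apply WNFC to
$\langle s_ia\rangle_{i=1}^m$ and the list with constant value $a$. If $K$ is the
resulting set, then $\ov(\sigma,aK)\geq k$ because $|aK|\leq|K|$.
\end{proof}

The closest earlier work is that of Yang \cite{Y}. He showed that
$\varphi(S)=1-1/n$ if $S$ is finite and has $n$ minimal right ideals, and that
$\varphi(S)\in\{0,1\}$ if $S$ is cancellative. For arbitrary $S$ he showed that
$\varphi(S)\neq0$ implies $\varphi(S)\geq\frac16$. He also studied semidirect
products and found a left amenable semigroup with F\o lner number $1$, so that
Namioka's conditions are not necessary for left amenability. These results leave
the following problem, which to our knowledge has remained open.

\begin{question}\label{qmain} Which numbers are F\o lner numbers of semigroups? In
particular, can a left amenable semigroup have F\o lner number strictly between $0$
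and $1$, and is either of Namioka's conditions strictly weaker than SFC?
\end{question}

We shall see in Theorem \ref{thmequiv} that both particular questions have negative
answers. Theorem \ref{thmmain} gives the F\o lner number of every semigroup.

\section{F\o lner numbers and quotients}\label{secquot}

In this section we prove that the F\o lner number of a left reversible semigroup is
$0$ or $1$. The method is taken from the proof by Glasscock, Hindman, and Strauss
\cite[Section 3]{GHS} that F\o lner, Banach, and translation density agree under SFC.
They choose representatives for a finite subset of a quotient of $S$ and translate
them on the right, so that finitely many equations of the quotient become equations
of $S$ while no further right translation can merge two of the points. We apply this
device without assuming SFC, and we use it to lift failures of cancellation as well
as F\o lner sets. The quotient itself is classical; see \cite{G,AW,K}.

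\begin{lemma}\label{lemquot} Let $(S,\cdot)$ be a left reversible semigroup, and
write $a\sim b$ if $ax=bx$ for some $x\in S$. Then $\sim$ is a congruence, and
$S/{\sim}$ is right cancellative and left reversible.
\end{lemma}

\begin{proof} If $a\sim b$, then $R_{a,b}=\{x\in S:ax=bx\}$ is a right ideal. Any
two right ideals meet, so $\sim$ is transitive. Let $a\sim b$ and $c\in S$. Clearly
$ca\sim cb$. Picking $y$ with $cy\in R_{a,b}$, we see that $ac\sim bc$. Conversely,
$ac\sim bc$ implies $a\sim b$ by the definition of $\sim$. Finally, left
reversibility passes to homomorphic images.
\end{proof}

We call $S/{\sim}$ the {\it right cancellative quotient\/} of $S$. The next lemma
isolates the device from \cite{GHS}.

\begin{lemma}\label{lemlift} Let $(S,\cdot)$ be a left reversible semigroup, and let
$h:S\to T$ be the projection onto its right cancellative quotient. Given
$H\in\pf(S)$ and $E\in\pf(T)$, there is a function $\ell:E\to S$ such that
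\begin{itemize}
\item[(1)] $\ell(y)x\neq\ell(y')x$ whenever $y\neq y'$ in $E$ and $x\in S$, and
\item[(2)] $s\ell(y)=\ell\big(h(s)y\big)$ whenever $s\in H$, $y\in E$, and
$h(s)y\in E$.
\end{itemize}
\end{lemma}

\begin{proof} For $y\in E$ pick $g(y)\in S$ with $h(g(y))=y$. For each pair $(s,y)$
as in (2) we have $sg(y)\sim g(h(s)y)$, so $\{u\in S:sg(y)u=g(h(s)y)u\}$ is a right
ideal. By Lemma \ref{lemthick}, pick $u\in S$ belonging to all of these finitely many
right ideals, and let $\ell(y)=g(y)u$. Then (2) holds. If $\ell(y)x=\ell(y')x$, then
$g(y)\sim g(y')$, and so $y=y'$.
\end{proof}

One consequence is the known fact that SFC passes from $T$ to $S$ \cite{AW}.

\begin{corollary}\label{corlift} If $(S,\cdot)$ is a left reversible semigroup whose
right cancellative quotient $T$ satisfies SFC, then $S$ satisfies SFC.
\end{corollary}

\begin{proof} Given $H\in\pf(S)$ and $\epsilon>0$, pick $E\in\pf(T)$ with
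$|E\setminus h(s)E|<\epsilon|E|$ for all $s\in H$. Take $\ell$ as in Lemma
\ref{lemlift} and let $K=\ell[E]$. The function $\ell$ is injective and
$\ell[E\cap h(s)E]\subseteq K\cap sK$, so $|K\setminus sK|<\epsilon|K|$ for all
$s\in H$.
\end{proof}

We show next that a single failure of left cancellation in $T$ produces failures of
arbitrarily large size in $S$.

\begin{lemma}\label{lemfibres} Let $(S,\cdot)$ be a left reversible semigroup whose
right cancellative quotient $T$ is not left cancellative. For each $N\in\ben$ there
are $s,w,u_1,\ldots,u_N\in S$ such that
\begin{itemize}
\item[(1)] $u_ix\neq u_jx$ whenever $i\neq j$ and $x\in S$, and
\item[(2)] $su_i=w$ for every $i$.
\end{itemize}
\end{lemma}

\begin{proof} Pick $a,b,c\in T$ with $a\neq b$ and $ca=cb$. We claim that for each
$k\in\ben$ there are $U\subseteq T$ and $z\in T$ with $|U|=2^k$ and $c^kU=\{z\}$.
For $k=1$ take $U=\{a,b\}$. Assume that $U$ and $z$ are given for $k$. By Lemma
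\ref{lemthick}(2), applied to the right ideal $zT$ of $T$, there are $x,y,y'\in T$
with $ax=zy$ and $bx=zy'$. Right cancellation gives $|Uy|=|Uy'|=2^k$ and
$ax\neq bx$. Since $c^kUy=\{ax\}$ and $c^kUy'=\{bx\}$, the sets $Uy$ and $Uy'$ are
disjoint. Their union has $2^{k+1}$ elements, and $c^{k+1}(Uy\cup Uy')=\{cax\}$.
The claim follows.

Take $k$ with $2^k\geq N$, take $U$ and $z$ as in the claim, and pick $s\in S$ with
$h(s)=c^k$. Apply Lemma \ref{lemlift} with $H=\{s\}$ and $E=U\cup\{z\}$. Let
$w=\ell(z)$, and let $u_1,\ldots,u_N$ be the images under $\ell$ of $N$ distinct
members of $U$.
\end{proof}

Klawe \cite{K} proved that SFC forces $T$ to be left cancellative, and Yang's bound
$\frac16$ is a quantitative form of that fact. The following theorem shows that any
positive value of $\kappa(S)$ already forces it. The point of the proof is that the
translates $u_iL$ of a finite set $L$ can overlap only to the extent that
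multiplication by $w$ shrinks $L$, and a finite set cannot shrink substantially many
times in succession.

\begin{theorem}\label{thmcollapse} Let $(S,\cdot)$ be a left reversible semigroup
whose right cancellative quotient is not left cancellative. Then $\kappa(S)=0$.
\end{theorem}

\begin{proof} Let $N\in\ben$ and take $s,w,u_1,\ldots,u_N$ as in Lemma
\ref{lemfibres}. Let $\sigma$ be the list of the $N^2$ products $u_iw^j$ with
$1\leq i,j\leq N$. It suffices to show that $\ov(\sigma,K)\leq 2/N$ for every
$K\in\pf(S)$.

Let $K\in\pf(S)$ and put $K_j=w^jK$. For each $j\leq N$, form $L_j\subseteq K_j$ by
choosing, for each point of $K_{j+1}=wK_j$, one of its preimages under $x\mapsto wx$.
Then $|L_j|=|K_{j+1}|$ and $x\mapsto wx$ is injective on $L_j$.

We claim that $u_1L_j,\ldots,u_NL_j$ are pairwise disjoint. Indeed, let
$u_ix=u_{i'}x'$ with $x,x'\in L_j$. Multiplying on the left by $s$ gives $wx=wx'$.
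Hence $x=x'$, and then $i=i'$ by Lemma \ref{lemfibres}(1). Therefore
\begin{align*}
\sum_{i=1}^N|K\cap u_iw^jK|
&\leq\sum_{i=1}^N|K\cap u_iL_j|+\sum_{i=1}^N|u_i(K_j\setminus L_j)|\\
&\leq|K|+N\big(|K_j|-|K_{j+1}|\big).
\end{align*}
Summing over $j$, we obtain
$$\sum_{j=1}^N\sum_{i=1}^N|K\cap u_iw^jK|\leq N|K|+N\big(|K_1|-|K_{N+1}|\big)
\leq 2N|K|,$$
as required.
\end{proof}

In the presence of left cancellation we can use classical tools, namely the operator
norm criterion of Kesten \cite{Ke} and Day \cite{D} and the passage to level sets of
Namioka \cite{N}.

\begin{lemma}\label{lemhilbert} Let $(S,\cdot)$ be a semigroup with $\kappa(S)>0$,
and let $h$ be a homomorphism from $S$ onto a left cancellative semigroup $T$. Then
$T$ satisfies SFC.
\end{lemma}

\begin{proof} For $t\in T$ let $\pi(t)$ be the linear isometry of the real Hilbert
space $l_2(T)$ which takes each basis vector $\delta_y$ to $\delta_{ty}$. Then
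$\pi(t)\pi(t')=\pi(tt')$.

Given $K\in\pf(S)$, define $f\in l_2(T)$ by $f(y)=|K\cap h^{-1}[\{y\}]|^{1/2}$, so
that $\|f\|_2^2=|K|$. Let $s\in S$ and $t=h(s)$. Every point of $sK$ is mapped by $h$
to $ty$ for exactly one $y\in T$. At most $f(y)^2$ points of $sK$, and exactly
$f(ty)^2$ points of $K$, are mapped to $ty$. Hence
$$|K\cap sK|\leq\sum_{y\in T}\min\{f(y)^2,f(ty)^2\}\leq\sum_{y\in T}f(y)f(ty)
=\langle\pi(t)f,f\rangle.$$
Since $h$ is surjective, it follows that for each list $\langle t_i\rangle_{i=1}^m$
in $T$ the operator $V=\frac1m\sum_{i=1}^m\pi(t_i)$ has norm at least $\kappa(S)$.
Each power $V^k$ has the same form, so $\|V\|^k\geq\|V^k\|\geq\kappa(S)>0$ for all
$k$. Thus $\|V\|=1$.

Now let $H\in\pf(T)$ and $\epsilon>0$. Fix $a\in T$, and let the list consist of $a$
and the elements $ta$ for $t\in H$. For every unit vector $f$,
$$\|Vf\|_2^2=1-\frac1{m^2}\sum_{i<j}\|\pi(t_i)f-\pi(t_j)f\|_2^2.$$
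Since $|Vf|\leq V|f|$, the norm of $V$ is approached on nonnegative unit vectors of
finite support. So we may choose such an $f$ for which $g=\pi(a)f$ satisfies
$\sum_{t\in H}\|\pi(t)g-g\|_2<\epsilon/2$. By the Cauchy--Schwarz inequality,
$\sum_{t\in H}\|(\pi(t)g)^2-g^2\|_1<\epsilon$.

For $\alpha>0$ let $E_\alpha=\{y\in T:g(y)^2>\alpha\}$. The corresponding level set
of $(\pi(t)g)^2$ is $tE_\alpha$. Consequently
$$\int_0^\infty\sum_{t\in H}|E_\alpha\mathbin{\triangle}tE_\alpha|\,d\alpha
<\epsilon=\epsilon\int_0^\infty|E_\alpha|\,d\alpha.$$
For some $\alpha$ we therefore have
$\sum_{t\in H}|E_\alpha\mathbin{\triangle}tE_\alpha|<\epsilon|E_\alpha|$, and this
set $E_\alpha$ is finite and nonempty.
\end{proof}

We can now answer the two particular questions in Question \ref{qmain}.

\begin{theorem}\label{thmequiv} For any semigroup $(S,\cdot)$, the following
statements are equivalent.
\begin{itemize}
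\item[(1)] $S$ satisfies SFC.
\item[(2)] $S$ satisfies SNFC.
\item[(3)] $S$ satisfies WNFC.
\item[(4)] $S$ is left reversible and satisfies WFC.
\item[(5)] $S$ is left amenable and satisfies WFC.
\end{itemize}
In particular, every left reversible semigroup has F\o lner number $0$ or $1$.
\end{theorem}

\begin{proof} By Lemma \ref{lemchain}, each of (1), (2), and (3) implies the next
statement. Also (1) implies (5) by \cite{AW}, and (5) implies (4). So assume (4), and
let $T$ be the right cancellative quotient of $S$. By Theorem \ref{thmcollapse}, $T$
is left cancellative. By Lemma \ref{lemhilbert}, $T$ satisfies SFC. By Corollary
\ref{corlift}, so does $S$.
\end{proof}

Taking powers of one fixed list, as in Lemma \ref{lemhilbert}, could not have proved
Theorem \ref{thmcollapse}. To see this, consider a semidirect product of the kind used
in \cite{K}. Let $U$ be the group of finitely supported sequences in $\bez/2\bez$,
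let $\theta:U\to U$ delete the first term, and give $S=U\times\omega$ the operation
$(u,n)(v,m)=(u+\theta^nv,n+m)$. This semigroup is left reversible and right
cancellative but not left cancellative, so $\kappa(S)=0$. Every finite subset of $S$
lies in a subsemigroup $U_k\times\omega$, where $U_k$ consists of the sequences
supported on the first $k$ terms. If $K=U_k\times\{0,\ldots,L-1\}$ and
$s=(u,n)\in U_k\times\omega$, then $|K\cap sK|\geq L-n$. So
$\sup_K\ov(\sigma,K)\geq2^{-k}$ for every list $\sigma$ in that subsemigroup.

\section{When there are disjoint right ideals}

We now drop left reversibility. The first two lemmas locate a right ideal to which
Theorem \ref{thmequiv} applies. In them, a right ideal is regarded as a semigroup in
its own right.

\begin{lemma}\label{lemuniform} If $(S,\cdot)$ is a semigroup with $r(S)<\infty$,
then some right ideal of $S$ is a left reversible semigroup.
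\end{lemma}

\begin{proof} Let $n=r(S)$ and let $R_1,\ldots,R_n$ be pairwise disjoint right ideals.
For $a,b\in R_1$, the sets $aR_1$ and $bR_1$ are right ideals of $S$ contained in
$R_1$. They must meet, since otherwise $S$ would have $n+1$ pairwise disjoint right
ideals.
\end{proof}

\begin{lemma}\label{lemideal} If $R$ is a right ideal of a semigroup $(S,\cdot)$,
then $\kappa(R)\geq\kappa(S)/2$.
\end{lemma}

\begin{proof} Let $\sigma=\langle s_i\rangle_{i=1}^m$ be a list in $R$, fix $a\in R$,
and let $\sigma'=\langle s_ia\rangle_{i=1}^m$. For $K\in\pf(S)$ put
$L=(K\cap R)\cup aK$. Then $L\in\pf(R)$ and $|L|\leq2|K|$. Since $s_iaK\subseteq R$,
we have $K\cap s_iaK\subseteq L\cap s_iL$. Thus
$\ov(\sigma,L)\geq\frac12\ov(\sigma',K)$, and we take the supremum over $K$.
\end{proof}

In the other direction, one F\o lner set in a right ideal can be spread over the
whole semigroup at the cost of a factor $r(S)$.

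\begin{lemma}\label{lemspread} Let $(S,\cdot)$ be a semigroup with $r(S)=n<\infty$,
and assume that some right ideal $R$ of $S$ satisfies SFC. For each $H\in\pf(S)$ and
each $\epsilon\in(0,\frac13)$, there is $K\in\pf(S)$ such that
$$|K\cap sK|\geq\frac{1-3\epsilon}{n}\,|K|\quad\hbox{for every }s\in H.$$
\end{lemma}

\begin{proof} Each set $aR$ with $a\in S$ is a right ideal of $S$. Choose
$a_1,\ldots,a_l\in S$, with $l$ as large as possible, so that $a_1R,\ldots,a_lR$ are
pairwise disjoint. Then $l\leq n$. For each $s\in H$ the set $sa_1R$ meets one of
these sets, so we may pick $j(s)\leq l$ and $u_s,v_s\in R$ with
$sa_1u_s=a_{j(s)}v_s$. Call this element $w_s$.

Fix $b\in R$ and note that $bw_s\in R$. Pick $F\in\pf(R)$ such that
$|F\setminus tF|<\epsilon|F|$ whenever $t$ is one of the elements $u_s$, $v_s$, or
$bw_s$ with $s\in H$. Let $K=\bigcup_{j=1}^la_jF$, so that $|K|\leq n|F|$.

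Let $s\in H$ and put $F'=F\cap u_s^{-1}F\cap v_s^{-1}F$. For any $t$ we have
$t(F\cap t^{-1}F)=F\cap tF$, and hence $|F\cap t^{-1}F|\geq|F\cap tF|$. It follows
that $|F\setminus F'|<2\epsilon|F|$. Also $|w_sF|\geq|bw_sF|>(1-\epsilon)|F|$, so
$|w_sF'|>(1-3\epsilon)|F|$. Finally, for $x\in F'$ we have
$w_sx=a_{j(s)}(v_sx)\in K$ and $w_sx=sa_1(u_sx)\in sK$. Thus
$w_sF'\subseteq K\cap sK$.
\end{proof}

Here is the main result of the paper.

\begin{theorem}\label{thmmain} Let $(S,\cdot)$ be any semigroup. If $r(S)<\infty$ and
some right ideal of $S$ satisfies SFC, then
$$\varphi(S)=1-\frac1{r(S)}\,.$$
Otherwise $\varphi(S)=1$.
\end{theorem}

\begin{proof} The first assertion follows from Lemmas \ref{lemupper} and
\ref{lemspread}. For the second, assume that $\kappa(S)>0$. Then $r(S)<\infty$ by
Lemma \ref{lemupper}, so by Lemma \ref{lemuniform} there is a right ideal $R$ which
is left reversible. By Lemma \ref{lemideal}, $\kappa(R)>0$. By Theorem
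\ref{thmequiv}, $R$ satisfies SFC.
\end{proof}

\begin{corollary} The set of F\o lner numbers of semigroups is
$\{0,\frac12,\frac23,\frac34,\ldots\}\cup\{1\}$.
\end{corollary}

\begin{proof} By Theorem \ref{thmmain} there are no other values. In a left zero
semigroup every singleton is a right ideal satisfying SFC. So such a semigroup has
F\o lner number $1-1/n$ if it has $n$ elements, and $1$ if it is infinite.
\end{proof}

The average in the definition of $\varphi$ may be replaced by a maximum.

\begin{corollary}\label{cormax} For every semigroup $(S,\cdot)$,
$$\varphi(S)=\sup_{H\in\pf(S)}\ \inf_{K\in\pf(S)}\ \max_{s\in H}
\frac{|K\setminus sK|}{|K|}\,.$$
\end{corollary}

\begin{proof} The right side lies between $\varphi(S)$ and $1$. If $\varphi(S)<1$,
it is at most $\varphi(S)$ by Theorem \ref{thmmain} and Lemma \ref{lemspread}.
\end{proof}

We end the section with a formula for direct products.

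\begin{theorem} For any semigroups $(S_1,\cdot)$ and $(S_2,\cdot)$,
$$1-\varphi(S_1\times S_2)=\big(1-\varphi(S_1)\big)\big(1-\varphi(S_2)\big).$$
\end{theorem}

\begin{proof} Let $S=S_1\times S_2$. If $K=K_1\times K_2$ and $s=(s_1,s_2)$, then
$K\cap sK=(K_1\cap s_1K_1)\times(K_2\cap s_2K_2)$. So Corollary \ref{cormax} gives
$\kappa(S)\geq\kappa(S_1)\kappa(S_2)$.

For the reverse inequality we may assume that $\kappa(S)>0$. Products of right ideals
are right ideals, so $r(S_1)r(S_2)\leq r(S)\leq1/\kappa(S)$. By Lemma
\ref{lemuniform}, pick a left reversible right ideal $R_i$ of $S_i$, and let $T_i$ be
its right cancellative quotient. Then $R=R_1\times R_2$ is left reversible, its right
cancellative quotient is $T_1\times T_2$, and $\kappa(R)>0$ by Lemma \ref{lemideal}.
By Theorem \ref{thmcollapse}, $T_1\times T_2$ is left cancellative, and hence so is
each $T_i$. Lemma \ref{lemhilbert}, applied to the homomorphism of $R$ onto $T_i$,
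shows that $T_i$ satisfies SFC. By Corollary \ref{corlift}, so does $R_i$. Theorem
\ref{thmmain} now gives
$\kappa(S_1)\kappa(S_2)=1/\big(r(S_1)r(S_2)\big)\geq\kappa(S)$.
\end{proof}

\section{Left reversible semigroups of subexponential growth}

Given a monoid with a finite generating set, let $|w|$ be the word length of $w$ and
let $\gamma(n)$ be the number of elements of length at most $n$. The function
$\gamma$ is submultiplicative, so $\frac1n\log\gamma(n)$ converges to its infimum.
The growth is {\it subexponential\/} if this limit is $0$, and {\it polynomial\/} if
$\gamma$ is bounded by a polynomial. Neither property depends on the generating set.

Gray and Kambites \cite{GK} proved that a finitely generated left reversible
semigroup of subexponential growth is left amenable, provided that it satisfies the
{\it Klawe condition\/}: whenever $sa=sb$, there is some $x$ with $ax=bx$. For a left
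reversible semigroup this says that the right cancellative quotient is left
cancellative. We saw in Section \ref{secquot} that WFC needs no such supplementary
hypothesis. We show in Theorem \ref{thmgrowth} that subexponential growth does need
one. We first build an example which is not finitely generated.

\subsection{A monoid which is locally of polynomial growth}

The identity of a monoid $M$ is denoted by $e$. An {\it $M$-set\/} is a set on which
$M$ acts on the left, with $e$ acting trivially.

\begin{definition} Let $M$ be a monoid and let $Y$ be an $M$-set. Then $M[Y]$ is the
disjoint union of $M$ and $Y\times\ben$, with the operation of $M$ extended by
$$w(y,n)=(wy,n),\qquad(y,n)w=(y,n),\qquad(y,n)(z,m)=(y,n+m)$$
for $w\in M$, $y,z\in Y$, and $n,m\in\ben$.
\end{definition}

This operation is associative. Indeed, suppose that $(y,n)$ is the first factor of a
product which lies outside $M$, and that $w$ is the product of the preceding factors.
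Then every bracketing has first coordinate $wy$, and its second coordinate is the sum
of all the second coordinates that occur.

If $M$ is right cancellative and each map $w\mapsto wy$ is injective, then $M[Y]$ is
right cancellative. For right multiplication by $w\in M$ maps $M$ injectively into
$M$ and fixes every other element. Right multiplication by $(z,m)$ maps $M$
injectively into $Y\times\{m\}$, and maps $Y\times\ben$ injectively into
$Y\times\{n:n>m\}$.

Let $M_0=\{e\}[\{1,2,3\}]$, and put $p_i=(i,1)\in M_0$ for $i\in\{1,2,3\}$.

\begin{definition} Let $M$ be a monoid containing $M_0$ as a submonoid, and let $Y$
be an $M$-set.
\begin{itemize}
\item[(a)] A coloring $c:Y\to\{1,2,3\}$ is {\it good\/} if, for each $y\in Y$, the
equation $c(p_iy)=i$ holds for at least two values of $i$.
\item[(b)] $Y$ is {\it flexible\/} if it has a good coloring and, for each $y\in Y$,
every good coloring of $My$ extends to a good coloring of $Y$.
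\item[(c)] $M$ is {\it admissible\/} if it is right cancellative, is finitely
generated with polynomial growth, and is flexible as an $M$-set.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemstep} The monoid $M_0$ is admissible. If $M$ is admissible and
$a,b\in M$, then $M$ is a submonoid of an admissible monoid $M'$ such that
\begin{itemize}
\item[(1)] every good coloring of $M$ extends to a good coloring of $M'$, and
\item[(2)] $a\xi\eta=b\eta\xi$ for some $\xi,\eta\in M'$.
\end{itemize}
\end{lemma}

\begin{proof} The monoid $M_0$ is right cancellative and has linear growth with
respect to $p_1,p_2,p_3$. A coloring $c$ of $M_0$ is good exactly when, for each
$m\in\ben$, we have $c(i,m)=i$ for at least two values of $i$. In particular a good
coloring exists. If $y=(j,n)$, then $M_0y$ consists of $y$ and the pairs $(i,m)$ with
$m>n$. A good coloring of this set is extended to $M_0$ by giving each remaining pair
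$(i,m)$ the color $i$ and coloring $e$ arbitrarily. So $M_0$ is admissible.

Now let $M$, $a$, and $b$ be given. Take two copies $My_1$ and $My_2$ of the $M$-set
$M$, and form $Y$ by identifying $way_1$ with $wby_2$ for every $w\in M$. By right
cancellation, $wa\mapsto wb$ is an isomorphism of $M$-sets from $Ma$ onto $Mb$. So
both copies embed in $Y$, and their intersection is $May_1=Mby_2$. In particular,
$w\mapsto wy$ is injective for each $y\in Y$.

We claim that $Y$ is flexible. A good coloring of $My_1$ restricts to a good coloring
of $Mby_2$, which extends to $My_2$ because $M$ is flexible. So every good coloring of
$My_1$ extends to one of $Y$, and the same holds for $My_2$. Each set $My$ lies in one
of the two copies, and its good colorings extend to that copy. The claim follows.

Let $M'=M[Y]$, which is right cancellative, and let $\xi=(y_1,1)$ and $\eta=(y_2,1)$.
Then $a\xi\eta=(ay_1,2)=(by_2,2)=b\eta\xi$. The generators of $M$ together with $\xi$
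and $\eta$ generate $M'$. An element of length at most $n$ has the form $w$, $w\xi^m$,
or $w\eta^m$, where $w$ has length at most $n$ in $M$ and $m\leq n$. So $M'$ has
polynomial growth.

As an $M$-set, $M'$ is the disjoint union of the flexible pieces $M$ and
$Y\times\{n\}$ for $n\in\ben$, and a coloring is good if and only if it is good on
each piece. This gives (1). For $w\in M$ and $(y,n)\in Y\times\ben$ we have
$$M'w=Mw\cup(Y\times\ben),\qquad
M'(y,n)=(My\times\{n\})\cup(Y\times\{m:m>n\}).$$
Each of these sets meets each piece in the empty set, in the whole piece, or in a set
of the form $Mz$. Its good colorings can therefore be extended one piece at a time, so
$M'$ is flexible as an $M'$-set.
\end{proof}

\begin{lemma}\label{lemM} There are a right cancellative monoid $M\supseteq M_0$ and
sequences $\langle\xi_k\rangle_{k=1}^\infty$ and $\langle\eta_k\rangle_{k=1}^\infty$
in $M$ such that
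\begin{itemize}
\item[(1)] every finitely generated submonoid of $M$ has polynomial growth,
\item[(2)] $M$ has a good coloring, and
\item[(3)] for all $a,b\in M$ there is $k$ with $a\xi_k\eta_k=b\eta_k\xi_k$.
\end{itemize}
\end{lemma}

\begin{proof} Use Lemma \ref{lemstep} repeatedly to obtain admissible monoids
$M_0\subseteq M_1\subseteq\cdots$, treating one pair $(a,b)$ at each step, and let
$M$ be their union. Each $M_k$ is countable, so we can arrange that every pair from
every $M_k$ is treated at some step. Then (3) holds. Every finite subset of $M$ lies in
some $M_k$, which gives (1) and right cancellation. Successive extensions of a good
coloring of $M_0$ give (2).
\end{proof}

\subsection{A finitely generated example}

Fix $M$, $\xi_k$, and $\eta_k$ as in Lemma \ref{lemM}. We shall place the elements
$\xi_k$ and $\eta_k$ at widely separated points in a permutational wreath product.
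This is the method by which Bartholdi and Erschler \cite{BEb} embed countable groups
of locally subexponential growth in finitely generated groups of subexponential
growth. Their argument uses commutators, for which Lemma \ref{lemM}(3) is our
substitute.

Let $G$ be the first Grigorchuk group, acting on the rooted binary tree and on its
space of rays. Let $\Sigma$ be its standard generating set of four involutions, let
$o$ be the ray $111\cdots$, which is fixed by three of them, and let $X=Go$. We need
the following published facts.

\begin{itemize}
\item[(G1)] The group $\Lambda=\big(\bigoplus_X\bez/2\bez\big)\rtimes G$ has
subexponential growth \cite{BEa}.
\item[(G2)] $G$ is transitive on each level of the tree, and for each vertex $v$ the
subgroup $G[v]$ of elements fixing all rays not through $v$ is nontrivial \cite{BGS}.
\item[(G3)] $G$ is contracting. That is, there is a finite set
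${\mathcal N}\subseteq G$ such that, for each $g\in G$, the sections of $g$ at all
sufficiently deep vertices belong to ${\mathcal N}$ \cite{Nek}.
\end{itemize}

We also use Neumann's separation lemma \cite{Neu}: if all orbits of a group action
are infinite and $A$ and $B$ are finite sets of points, then $gA\cap B=\emp$ for some
element $g$ of the group.

Write $G_x$ for the stabilizer of $x\in X$, and $G^0$ for the subgroup of elements
which fix some neighborhood of $o$ pointwise.

\begin{lemma}\label{lemgrig} The following statements hold.
\begin{itemize}
\item[(1)] If $x$ and $y$ are distinct points of $X$, then $G_xy$ is infinite.
\item[(2)] Each finite subset of $G^0$ has infinitely many common fixed points in $X$.
\item[(3)] The index $\iota$ of $G^0$ in $G_o$ is finite.
\end{itemize}
\end{lemma}

\begin{proof} Let $v$ be a vertex. By (G2) the stabilizer of $v$ is transitive on each
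level below $v$, so it acts minimally on the rays through $v$. It normalizes $G[v]$.
The rays through $v$ which are fixed by all of $G[v]$ thus form a closed invariant
proper subset, which must be empty. So each ray $y$ through $v$ is moved by some
element of $G[v]$ to a different ray through $v$.

Let $v$ run along $y\in X$. If $x\neq y$, then eventually $G[v]\subseteq G_x$, so
$G_xy$ accumulates at $y$. This proves (1). In the same way $X$ accumulates at $o$,
which proves (2).

By (G3), among any $|{\mathcal N}|+1$ elements of $G_o$ there are two with the same
section at some vertex $v$ of $o$. Both fix $v$, so they agree on all rays through
$v$ and lie in the same left coset of $G^0$. This proves (3).
\end{proof}

Let $M^X$ have the pointwise operation, and let $G$ act on it by
$(g\cdot u)(x)=u(g^{-1}x)$. The monoid $M^X\rtimes G$ has the operation
$(u,g)(v,g')=(u(g\cdot v),gg')$. It is right cancellative, and we regard $M^X$ and $G$
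as submonoids of it. The {\it support\/} of $u\in M^X$ is $\{x:u(x)\neq e\}$.

Let $\Psi$ be a set of five letters, each of which names a function in $M^X$.
Consider a word in the alphabet $\Sigma\cup\Psi$. Let $\psi_1,\ldots,\psi_m$ be its
letters from $\Psi$, in order. Let $g_j$ be the product of the letters from $\Sigma$
preceding $\psi_j$, and let $g$ be the product of all its letters from $\Sigma$. The
value of the word is $(u,g)$, where
\begin{equation}\label{eqvalue}
u(x)=\psi_1(g_1^{-1}x)\,\psi_2(g_2^{-1}x)\cdots\psi_m(g_m^{-1}x).
\end{equation}

\begin{definition} Let $Q\in\pf(X)$ with $o\in Q$. The {\it $Q$-record\/} of the word
above is the triple $(g,u_Q,\nu)$. Here $u_Q(x)$ is obtained from (\ref{eqvalue}) by
keeping only the factors with $g_j^{-1}x\in Q$, and
$$\nu(\psi,C)=|\{j:\psi_j=\psi\hbox{ and }g_j\in C\}|$$
for $\psi\in\Psi$ and each left coset $C$ of $G^0$ in $G$. We let $D_Q(n)$ be the
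number of $Q$-records of words of length at most $n$.
\end{definition}

Note that $D_Q$ depends only on the restrictions of the five functions to $Q$.

\begin{lemma}\label{lemrecords} For each $Q\in\pf(X)$ with $o\in Q$,
$\lim_{n\to\infty}\frac1n\log D_Q(n)=0$.
\end{lemma}

\begin{proof} Let $\gamma$ be the growth function of $\Lambda$ for the generating set
consisting of $\Sigma$ and the characteristic functions of the subsets of $Q$. By
(G1), $\log\gamma(n)=o(n)$.

Take a word of length at most $n$, and let $I=\bigcup_{j=1}^mg_jQ$. Given
$J\subseteq I$, replace each letter $\psi_j$ by the characteristic function of
$$\textstyle\{q\in Q:g_jq\in J\setminus\bigcup_{i<j}g_iQ\}.$$
The resulting word has the value $(\chi_J,g)$ in $\Lambda$. Hence
$2^{|I|}\leq\gamma(n)$, and there are at most $\gamma(n)$ possibilities for the pair
$(I,g)$.

Fix this pair and let $0<\theta<1$. Let $M_Q$ be the submonoid of $M$ generated by the
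values of the five functions on $Q$, with word length taken in these generators. By
Lemma \ref{lemM}(1), $Z=\sum_{w\in M_Q}\theta^{|w|}$ is finite. The function $u_Q$ is
supported in $I$ and satisfies $\sum_x|u_Q(x)|\leq|Q|n$. The sum of
$\theta^{\sum_x|u(x)|}$ over all functions $u:I\to M_Q$ is $Z^{|I|}$, so there are at
most $\theta^{-|Q|n}Z^{|I|}$ possibilities for $u_Q$.

If $\nu(\psi,C)\neq0$, then the elements of $C$ take $o$ into $I$. Thus $\nu$ vanishes
off a fixed set of $5\iota|I|$ pairs, and its values sum to at most $n$. By the same
argument there are at most $\theta^{-n}(1-\theta)^{-5\iota|I|}$ possibilities for
$\nu$. Altogether,
$$D_Q(n)\leq\gamma(n)\,\theta^{-(|Q|+1)n}
\big(Z(1-\theta)^{-5\iota}\big)^{\log_2\gamma(n)}.$$
So $\limsup\frac1n\log D_Q(n)\leq(|Q|+1)\log(1/\theta)$, and we let $\theta$ tend to
$1$.
\end{proof}

\begin{theorem}\label{thmgrowth} There is a finitely generated, right cancellative,
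left reversible monoid which has subexponential growth and is not left amenable.
\end{theorem}

\begin{proof} Let the distance between $x,x'\in X$ be $\min\{|g|:gx=x'\}$. Balls for
this distance are finite. We shall choose distinct points $y_1,z_1,y_2,z_2,\ldots$ of
$X\setminus\{o\}$ and take $\Psi=\{q_1,q_2,q_3,f,f'\}$, where
$$q_i(o)=p_i,\qquad f(y_k)=\xi_k,\qquad f'(z_k)=\eta_k,$$
and all other values of these functions are $e$. Let
$Q_k=\{o\}\cup\{y_l,z_l:l<k\}$. Along with the points we choose positive integers
$n_1<n_2<\cdots$ and elements $\tau_k\in G$ such that
\begin{itemize}
\item[(a)] $\log D_{Q_k}(n_k)\leq n_k/k$, and $n_k\geq|\tau_l|$ for all $l<k$;
\item[(b)] $y_k$ and $z_k$ are fixed by all elements of $G^0$ of length at most $2n_k$;
\item[(c)] $y_k$ and $z_k$ are at distance more than $2n_k$ from each other and from
$Q_k$; and
\item[(d)] $\tau_ky_k=z_k$ and $\tau_kQ_k\cap Q_k=\emp$.
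\end{itemize}
At step $k$ the five functions are already determined on $Q_k$, so Lemma
\ref{lemrecords} provides $n_k$. Lemma \ref{lemgrig}(2) then provides $y_k$ and $z_k$.
Pick $g\in G$ with $gy_k=z_k$. Both $Q_k$ and $g^{-1}Q_k$ lie in $X\setminus\{y_k\}$,
where all orbits of $G_{y_k}$ are infinite by Lemma \ref{lemgrig}(1). By Neumann's
lemma, pick $g'\in G_{y_k}$ with $g'Q_k\cap g^{-1}Q_k=\emp$, and let $\tau_k=gg'$.

Put $P=\bigcup_kQ_k$. By (c),
\begin{equation}\label{eqsep}
\hbox{distinct points of $P$ at distance at most $2n_k$ both lie in $Q_k$.}
\end{equation}
Let $W$ be the submonoid of $M^X\rtimes G$ generated by $\Sigma\cup\Psi$. It is
finitely generated and right cancellative.

To see that $W$ has subexponential growth, it suffices by (a) to show that the value
$(u,g)$ of a word of length at most $n_k$ is determined by its $Q_k$-record. Let
$x\in X$, and let $B$ be the ball of radius $n_k$ about $x$. All the points $g_j^{-1}x$
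in (\ref{eqvalue}) lie in $B$. If $B$ misses $P\setminus Q_k$, then $u(x)=u_{Q_k}(x)$.
Otherwise, by (\ref{eqsep}), $B\cap P$ is a single point $y_l$ or $z_l$ with $l\geq k$.
Suppose that it is $y_l$, the other case being alike. Then $u(x)=\xi_l^d$, where $d$
is the number of $j$ with $\psi_j=f$ and $g_jy_l=x$. By (b), two elements of length at
most $n_k$ in the same left coset of $G^0$ take $y_l$ to the same point. So $d$ is the
sum of $\nu(f,C)$ over those cosets $C$ which contain an element of length at most
$n_k$ taking $y_l$ to $x$. Thus the record determines $u(x)$.

We show next that $W$ is left reversible. Let $W_0$ be the submonoid of $M^X$ generated
by the functions $g\cdot\psi$ with $g\in G$ and $\psi\in\Psi$. Then $W=W_0\rtimes G$
and $(u,g)W\supseteq uW_0$, so it is enough to prove that $W_0$ is left reversible.

Consider two generators $g\cdot\psi$ and $g'\cdot\psi'$ of $W_0$, and pick $k$ with
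$n_k\geq\max\{|g|,|g'|\}$. If $x$ lies in both of their supports and $x\notin gQ_k$,
then $g^{-1}x=g'^{-1}x$ by (\ref{eqsep}). This point is not $o$, so it belongs to the
support of only one member of $\Psi$, and the two generators have the same value at
$x$. Hence any two generators commute at all but finitely many points. It follows that,
for all $u,v\in W_0$, the functions $uv$ and $vu$ differ at only finitely many points.
So it suffices to show that $uW_0\cap vW_0\neq\emp$ whenever $u,v\in W_0$ differ at
only finitely many points. We use induction on the number of these points, the case
$u=v$ being trivial.

Let $u(x)\neq v(x)$. By Lemma \ref{lemM}(3), pick $k$ with
$u(x)\xi_k\eta_k=v(x)\eta_k\xi_k$. We claim that the supports of $\tau_k\cdot f$ and
$f'$ meet only at $z_k$. Indeed, let $\tau_ky_l=z_{l'}$. Since $|\tau_k|\leq n_{k+1}$,
(\ref{eqsep}) gives $l,l'\leq k$. By (d) one of $l$ and $l'$ equals $k$, and then so
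does the other. Now pick $g\in G$ with $gz_k=x$, and let $\alpha=(g\tau_k)\cdot f$ and
$\beta=g\cdot f'$. The supports of $\alpha$ and $\beta$ meet only at $x$, where
$\alpha(x)=\xi_k$ and $\beta(x)=\eta_k$. Therefore $u\alpha\beta$ and $v\beta\alpha$
agree at $x$, and they agree wherever $u$ and $v$ do. The induction hypothesis applies
to them, and so $uW_0\cap vW_0\neq\emp$.

Finally, let $c$ be a good coloring of $M$, and partition $W$ into the sets
$A_i=\{(u,g)\in W:c(u(o))=i\}$ for $i\in\{1,2,3\}$. We have $q_i(u,g)\in A_i$ exactly
when $c(p_iu(o))=i$. So each element of $W$ belongs to at least two of the sets
$q_i^{-1}A_i$. A left invariant finitely additive probability measure $\mu$ on $W$
would then satisfy
$$1=\sum_{i=1}^3\mu(A_i)=\sum_{i=1}^3\mu(q_i^{-1}A_i)\geq2.$$
Hence $W$ is not left amenable.
\end{proof}

By Theorem \ref{thmequiv}, the monoid $W$ has F\o lner number $1$. It contains $G$, so
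its growth is not polynomial, and we have not been able to decide the following.

\begin{question} Is every finitely generated left reversible semigroup of polynomial
growth left amenable?
\end{question}

\begin{thebibliography}{99}

\bibitem{AW} L. Argabright and C. Wilde, {\it Semigroups satisfying a strong F\o lner
condition\/}, Proc. Amer. Math. Soc. {\bf 18} (1967), 587--591.

\bibitem{BEa} L. Bartholdi and A. Erschler, {\it Growth of permutational
extensions\/}, Invent. Math. {\bf 189} (2012), 431--455.

\bibitem{BEb} L. Bartholdi and A. Erschler, {\it Imbeddings into groups of
intermediate growth\/}, Groups Geom. Dyn. {\bf 8} (2014), 605--620.

\bibitem{BGS} L. Bartholdi, R. Grigorchuk, and Z. \v Suni\'c, {\it Branch groups\/},
in Handbook of Algebra, Vol. 3, North-Holland, Amsterdam, 2003, 989--1112.

\bibitem{D} M. Day, {\it Convolutions, means, and spectra\/}, Illinois J. Math.
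{\bf 8} (1964), 100--111.

\bibitem{F} E. F\o lner, {\it On groups with full Banach mean value\/}, Math. Scand.
{\bf 3} (1955), 243--254.

\bibitem{GHS} D. Glasscock, N. Hindman, and D. Strauss, {\it F\o lner, Banach, and
translation density are equal and other new results about density in left amenable
semigroups\/}, arXiv:2412.14281 (2024).

\bibitem{G} E. Granirer, {\it A theorem on amenable semigroups\/}, Trans. Amer. Math.
Soc. {\bf 111} (1964), 367--379.

\bibitem{GK} R. Gray and M. Kambites, {\it Amenability and geometry of semigroups\/},
Trans. Amer. Math. Soc. {\bf 369} (2017), 8087--8103.

\bibitem{Ke} H. Kesten, {\it Full Banach mean values on countable groups\/}, Math.
Scand. {\bf 7} (1959), 146--156.

\bibitem{K} M. Klawe, {\it Semidirect product of semigroups in relation to
amenability, cancellation properties, and strong F\o lner conditions\/}, Pacific J.
Math. {\bf 73} (1977), 91--106.

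\bibitem{N} I. Namioka, {\it F\o lner's conditions for amenable semi-groups\/}, Math.
Scand. {\bf 15} (1964), 18--28.

\bibitem{Nek} V. Nekrashevych, {\it Self-similar groups\/}, Amer. Math. Soc.,
Providence, 2005.

\bibitem{Neu} P. M. Neumann, {\it The structure of finitary permutation groups\/},
Arch. Math. (Basel) {\bf 27} (1976), 3--17.

\bibitem{P} A. Paterson, {\it Amenability\/}, Amer. Math. Soc., Providence, 1988.

\bibitem{Y} Z. Yang, {\it F\o lner numbers and F\o lner type conditions for amenable
semigroups\/}, Illinois J. Math. {\bf 31} (1987), 496--517.

\end{thebibliography}

\end{document}
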